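\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\yt}{\tilde y}

\begin{document}

\title[Scattering fidelity at arbitrary coupling]
{Scattering fidelity of chaotic cavities at arbitrary channel coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering fidelity of a chaotic cavity is known to reproduce the fidelity
amplitude of the closed system if the channels are weakly coupled. We determine
what remains of this relation without any condition on the coupling. For the
Gaussian orthogonal ensemble, the largest difference between the two
quantities, over all times, S-matrix elements, channel numbers and transmission
coefficients, is asymptotically $\pi\lambda/\sqrt{2\rme}$ for small and
$2/(\pi\rme\lambda)^2$ for large perturbation strength $\lambda$. Bounds of the
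same order hold for local perturbations. If the measured S-matrix is first
converted to the reaction matrix, the difference in transmission stays below
both expressions, and below $0.113$, for every $\lambda$. Each unobserved
channel then strictly lowers the fidelity, and the difference tends to zero if
and only if the sum of the squared transmission coefficients of these channels
does. The results follow from a correlation inequality for the
Verbaarschot-Weidenm\"uller-Zirnbauer integral.
\end{abstract}

\maketitle

\section{Introduction}

The sensitivity of a quantum or wave system to a change of its dynamics is
commonly expressed by the fidelity amplitude~\cite{Peres,review}
\begin{equation}\label{eq:fid}
f(t)=\la\psi(0)|\,U^\dagger(t)\,U'(t)\,|\psi(0)\ra\;,
\end{equation}
where $U$ and $U'$ propagate the closed system before and after the change.
Experiments with microwaves or elastic waves rarely have access to this
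overlap. They record a few elements of the scattering matrix of an open system.

Sch\"afer, Gorin, Seligman and St\"ockmann~\cite{SGSS,SSGS} therefore
introduced the scattering fidelity $f_{ab}(t)$, a normalized cross-correlation
function of the element $S_{ab}$. They showed that in chaotic systems it tends
to $f(t)$ for weak coupling, and their measurements agreed with the random
matrix theory of closed systems~\cite{GPS,StoSch}. In the perturbative regime
they admitted larger couplings, within the rescaled Breit-Wigner approximation.
Neither argument bounds the error. Moreover, the antennas need not be the only
channels. Reference~\cite{SGSS} mentions slits between the parts of the
resonator, whose number and strength are hard to control.

Exact integral representations are available. Parametric S-matrix correlations
were calculated by Mac\^edo~\cite{Macedo} with the supersymmetry method of
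Verbaarschot, Weidenm\"uller and Zirnbauer (VWZ)~\cite{VWZ}; for a recent
review of the method see~\cite{FyoSav}. K\"ober \etal\cite{Koeber} expressed
the scattering fidelity by a VWZ integral with complex transmission
coefficients, which they evaluated numerically for their experiment. The work
closest to ours is that of Gorin and L\'opez V\'azquez~\cite{GLV}. They applied
this integral to arbitrary Hermitian perturbations at vanishing coupling. In
that limit $f_{ab}=f$ in transmission, while a difference remains in reflection
(see also appendix~C of~\cite{review}). For an open system the integral
contains one parameter per channel. To our knowledge, it has not been
determined how far it can depart from $f(t)$, or in which direction.

These are the questions treated here. Let $\Delta(\lambda)$ be the supremum of
$|f_{ab}(t)-f(t)|$ over all times, channel numbers, transmission coefficients
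and pairs $a,b$, including $a=b$. For a global perturbation of strength
$\lambda$ we show that
\begin{equation}\label{eq:main}
\fl \Delta(\lambda)=\frac{\pi\lambda}{\sqrt{2\rme}}\,[1+o(1)]
\quad(\lambda\to0)\;,\qquad
\Delta(\lambda)=\frac{2}{(\pi\rme\lambda)^2}\,[1+o(1)]
\quad(\lambda\to\infty)\;.
\end{equation}
Weak coupling is thus needed neither in the perturbative nor in the golden rule
regime. In between, the identification of $f_{ab}$ with $f$ does fail. Once the
antennas are eliminated from the data, however, the error has a definite sign
and an explicit bound. The integral representation is taken from the
literature, and no further approximation is made.

Section~\ref{sec:def} recalls the scattering fidelity and its integral
representation, for which section~\ref{sec:corr} establishes a correlation
inequality. Section~\ref{sec:global} contains the results for global
perturbations, and section~\ref{sec:local} those for general ones. Consequences
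for experiments are discussed in section~\ref{sec:concl}. The appendix treats a
model of finite dimension without recourse to supersymmetry.

\section{\label{sec:def}Scattering fidelity and its integral representation}

We use the model of reference~\cite{SGSS},
\begin{equation}\label{eq:S}
S(E)=1-\rmi\,V^\dagger\frac{1}{E-H_{\rm eff}}\,V\;,\qquad
H_{\rm eff}=H-\frac{\rmi}{2}\,(VV^\dagger+\Gamma_W)\;.
\end{equation}
Here $H$ belongs to the Gaussian orthogonal ensemble (GOE) of dimension
$N\to\infty$. The mean level spacing and the Heisenberg time are equal to one.
The $M$ columns of $V$ are real and orthogonal, with transmission coefficients
$0<T_c\le1$. The number $M$ is finite but arbitrary. The scalar $\Gamma_W$
describes uniform absorption. With a hat for the Fourier transform and a prime
for the perturbed system, the scattering fidelity at $t>0$ is
\begin{equation}\label{eq:def}
f_{ab}(t)=\frac{\la\hat S_{ab}(t)^*\,\hat S'_{ab}(t)\ra}
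{\sqrt{\la|\hat S_{ab}(t)|^2\ra\,\la|\hat S'_{ab}(t)|^2\ra}}\;.
\end{equation}
The brackets denote the ensemble average, which is also implied in $f(t)$. We
call the channels $a$ and $b$ {\em antennas}, and all others {\em leaks}.

The perturbation is $H'-H=(N/\pi)\sum_j\delta_j|u_j\ra\la u_j|$, with real
orthonormal vectors $u_j$ that are orthogonal to the channel vectors. It enters
through the numbers
\begin{equation}\label{eq:tau}
\tau_j=\frac{2\rmi\delta_j}{1+\rmi\delta_j}\;,\qquad
\eps=\sum_j|\tau_j|^2\;.
\end{equation}
A global perturbation is the limit $\max_j|\delta_j|\to0$, $\sum_j\delta_j\to0$
at fixed $\eps=4\pi^2\lambda^2>0$. This limit describes, in particular, an
independent GOE matrix with off-diagonal variance $\lambda^2$~\cite{GLV}.

At time $t$ the three VWZ variables $x,y,\mu$ obey $x+y+2\mu=2t$. We
parametrize them as
\begin{equation}\label{eq:var}
\fl x=s(1+v)\;,\quad y=s(1-v)\;,\quad \mu=t-s\;,\qquad
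\max(0,t-1)<s<t\;,\quad 0<v<1\;.
\end{equation}
For a weight $w\ge0$ on this rectangle we define the average
\begin{equation}\label{eq:rho}
\fl \E_w[\Phi]=\frac{\int\rmd s\,\rmd v\,\rho\,w\,\Phi}
{\int\rmd s\,\rmd v\,\rho\,w}\;,\qquad
\rho=\frac{\mu(1-\mu)\,s\,v}
{\sqrt{1-v^2}\,\sqrt{(1+s)^2-s^2v^2}\;(t^2-s^2v^2)^2}\;.
\end{equation}
For a function $h(z)$ we write $L[h]=h(x)+h(y)-2h(-\mu)$, and we set
\begin{eqnarray}
X=\case14\,L[z+z^2]=\case12\,[\,t(1-t+2s)+s^2v^2\,]\;,\label{eq:X}\\
\chi_T=\exp\left(-\case12\,L[\ln(1+Tz)]\right)
=\frac{1-T\mu}{\sqrt{1+Tx}\,\sqrt{1+Ty}}\;.\label{eq:chi}
\end{eqnarray}

In this notation the known results (equations (10)--(14) of~\cite{Koeber},
based on~\cite{VWZ}, and equations (23) and (32) of~\cite{GLV}) read
\begin{equation}\label{eq:rep}
f_{ab}(t)=\E_{GZ}[F]\;,\qquad f(t)=\E_X[F]\;.
\end{equation}
The variables called $r$ and $x^2$ in~\cite{GLV} are our $s$ and $xy$. The
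absorption width has cancelled. The perturbation enters through
$F=\prod_j\chi_{\tau_j}$, which becomes $F=\rme^{-\eps X}$ in the global case.
The leaks enter through $Z=\prod_{c\ne a,b}\chi_{T_c}$, and the antennas
through
\begin{equation}\label{eq:G}
G=\left\{\begin{array}{ll}
\chi_{T_a}\,\chi_{T_b}\,L[\psi] & a\ne b\;,\\[1ex]
\chi_{T_a}\left(2L[\psi]+(1-T_a)\,L[\phi]^2\right)\quad & a=b\;,
\end{array}\right.
\end{equation}
where
\begin{equation}
\fl \psi(z)=\frac{z(1+z)}{Q(z)}\;,\qquad Q(z)=(1+T_az)(1+T_bz)\;,\qquad
\phi(z)=\frac{z}{1+T_az}\;.
\end{equation}

We also need two known integrals (section 2.3 of~\cite{GLV}), namely
$\int\rmd s\,\rmd v\,\rho X=1/4$ and $\int\rmd s\,\rmd v\,\rho=k(t)/(4t^2)$.
Here $k=1-b_2\le1$ is the GOE form factor,
\begin{equation}
\fl k(t)=2t-t\ln(1+2t)\quad(t\le1)\;,\qquad
k(t)=2-t\ln\frac{2t+1}{2t-1}\quad(t\ge1)\;.
\end{equation}
Furthermore, $\E_X[X]=-\partial f/\partial\eps|_{\eps=0}$ is the
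linear-response coefficient of reference~\cite{GPS}. Thus
\begin{equation}\label{eq:mom}
\fl \E_X[1/X]=\frac{k(t)}{t^2}\;,\qquad
\E_X[X]=t^2+\frac t2-B(t)\;,\qquad
B(t)=\int_0^t\rmd u\,(t-u)\,b_2(u)\;.
\end{equation}

The antennas, unlike the leaks, can be removed from the data by passing to the
reaction (or impedance) matrix, a standard procedure~\cite{FyoSav,SFS}. Let
$S_{\rm m}$ be the measured $2\times2$ block of $S$ for $a\ne b$, and let
$V_{\rm m}$ consist of the corresponding columns of $V$. Dyson's equation gives
\begin{equation}\label{eq:K}
K\equiv-\rmi\,\frac{1-S_{\rm m}}{1+S_{\rm m}}
=\frac12\,V_{\rm m}^\dagger\,\frac{1}{E-H_{\rm leak}}\,V_{\rm m}\;,
\end{equation}
where $H_{\rm leak}$ is $H_{\rm eff}$ without the antenna terms. Up to a
constant factor, $K_{ab}$ is therefore the limit of $S_{ab}$ for vanishing
antenna coupling at fixed leaks. In this limit $G\to4X$. Inserting $K_{ab}$
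instead of $S_{ab}$ into~(\ref{eq:def}), we obtain
\begin{equation}\label{eq:fK}
f_K(t)=\E_{XZ}[F]=\lim_{T_a,T_b\to0}f_{ab}(t)\;,
\end{equation}
whatever the actual values of $T_a$ and $T_b$ are.

\section{\label{sec:corr}Correlation inequality for the VWZ integral}

We call a function on the rectangle~(\ref{eq:var}) {\em increasing} if it is
non-decreasing in both $s$ and $v$, and {\em decreasing} in the opposite case.
If $h$ is smooth and convex on $(-1,2t]$, then $L[h]$ is increasing, since
$x>y>-\mu$ and
\begin{equation}\label{eq:convex}
\fl \partial_vL[h]=s\,[h'(x)-h'(y)]\;,\qquad
\partial_sL[h]=(1+v)\,h'(x)+(1-v)\,h'(y)-2h'(-\mu)\;.
\end{equation}
For strictly convex $h$ the increase in $v$ is strict. In particular, $X$ and
$Z$ are increasing. The supremum of $X$ is its value $X_*=t^2+t/2$ at the
corner $s=t$, $v=1$.

We call a positive weight $w$ {\em admissible} if
$\partial_s\partial_v\ln w\ge0$. Products of admissible weights are admissible.
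The point of the variables~(\ref{eq:var}) is that $\rho$, $X$ and $\chi_T$
($0\le T\le1$) all have this property. Up to factors depending on one variable
only, they are products of positive powers of $[1\pm p(s)v^2]^{\pm1}$, and
\begin{equation}
\partial_s\partial_v\ln\,[1\pm p(s)v^2]^{\pm1}
=\frac{2v\,p'(s)}{[1\pm p(s)v^2]^2}\;.
\end{equation}
The lower sign occurs in $\rho$, with $p=s^2/t^2$ and $p=s^2/(1+s)^2$, and in
$\chi_T$, with $p=T^2s^2/(1+Ts)^2$. In each case $p'\ge0$. The upper sign
occurs in $X$, with
\begin{equation}
p=\frac{s^2}{t(1-t+2s)}\;,\qquad p'=\frac{2s(1-\mu)}{t(1-t+2s)^2}\ge0\;.
\end{equation}
The weight $\rme^{\sigma X}$ with $\sigma\ge0$ is admissible as well, because
$\partial_s\partial_vX=2sv$.

Now let $w$ be admissible, $W\ge0$ increasing and $\Phi$ decreasing, all three
being bounded. Then
\begin{equation}\label{eq:FKG}
\E_{wW}[\Phi]\le\E_w[\Phi]\;,
\end{equation}
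with strict inequality if $W$ and $\Phi$ are strictly monotonic in $v$. This is
the two-dimensional case of the inequality of Fortuin, Kasteleyn and
Ginibre~\cite{FKG} (see also~\cite{EPW}), whose proof we recall. It rests on
Chebyshev's inequality, by which two non-decreasing functions of one random
variable have non-negative covariance.

Consider the probability density proportional to $\rho w$. For $s'>s$ the ratio
of the conditional densities of $v$ at $s'$ and at $s$ is non-decreasing in
$v$, as $\rho w$ is admissible. By Chebyshev's inequality, the conditional mean
of any non-decreasing function of $v$ is then non-decreasing in $s$. Hence the
conditional mean of $W$ is non-decreasing in $s$, and that of $\Phi$ is
non-increasing. The covariance of $W$ and $\Phi$ is the covariance of these
conditional means plus the average covariance at fixed $s$. Both terms are at
most zero, and the second is negative in the strict case. This
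proves~(\ref{eq:FKG}).

\section{\label{sec:global}Results for global perturbations}

In this section $F=\rme^{-\eps X}$, which is a decreasing function. Since
$X<X_*$, each of $f$, $f_K$ and $f_{ab}$ exceeds
\begin{equation}
f_*(t)=\exp[-4\pi^2\lambda^2\,(t^2+t/2)]\;.
\end{equation}
This is the exponentiated linear-response formula of~\cite{GPS} with the level
correlations $b_2$ omitted.

\subsection{\label{sec:leaks}Influence of the leaks}

We first show that $f_K(t)$ is a strictly decreasing function of the
transmission coefficient of each leak. Raising this coefficient from $T\ge0$ to
$T'$ multiplies the admissible weight $XZ$ by
$\chi_{T'}/\chi_T=\rme^{L[h]}$, where
\begin{equation}
2h''(z)=\frac{T'^2}{(1+T'z)^2}-\frac{T^2}{(1+Tz)^2}>0\;.
\end{equation}
The claim follows from~(\ref{eq:convex}) and~(\ref{eq:FKG}). For any set of
leaks we thus have
\begin{equation}\label{eq:order}
f_*(t)<f_K(t)\le f(t)\;,
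\end{equation}
with equality only if there are none.

To locate $f_K$ in this interval, we write $f(t;\eps)=\E_X[\rme^{-\eps X}]$,
also for negative $\eps$, and define
\begin{equation}
g(\sigma)=\E_{X\exp(\sigma X)}[F]=\frac{f(t;\eps-\sigma)}{f(t;-\sigma)}\;,
\qquad\sigma\ge0\;.
\end{equation}
This function is continuous and, by~(\ref{eq:FKG}), strictly decreasing. It
starts at $g(0)=f$ and tends to $g(\infty)=f_*$, since the weight concentrates
at $X=X_*$. We claim that
\begin{equation}\label{eq:sigma}
\fl g(\sigma_+)\le f_K\le g(\sigma_-)\;,\qquad
\sigma_-=\sum_{c\ne a,b}\frac{T_c^2}{(1+2tT_c)^2}\;,\qquad
\sigma_+=\sum_{c\ne a,b}\frac{T_c^2}{(1-T_c)^2}\;.
\end{equation}
Indeed, $\ln Z-\sigma X=L[h]$ with
$2h''=\sum_{c\ne a,b}T_c^2/(1+T_cz)^2-\sigma$. Therefore $Z\rme^{-\sigma_-X}$
and, for finite $\sigma_+$, $\rme^{\sigma_+X}/Z$ are increasing. It remains to
apply~(\ref{eq:FKG}) with $w=X\rme^{\sigma_-X}$ and $w=XZ$, respectively.

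Equation~(\ref{eq:sigma}) has three consequences at fixed $t$ and $\lambda$,
all sums running over the leaks. First, $f_K\to f$ if and only if
$\sum T_c^2\to0$. The total escape rate $\sum T_c$ may be arbitrarily large.
Second, if all $T_c$ tend to zero while $\sum T_c^2\to\sigma$, then
$f_K\to g(\sigma)$. It is thus not sufficient that each channel be weak. Third,
$f_K\to f_*$ if $\sum T_c^2\to\infty$. Both bounds in~(\ref{eq:order}) are
therefore optimal.

\subsection{\label{sec:size}Size of the deviation}

We next show that for all $t$, $\lambda$ and couplings
\begin{equation}\label{eq:explicit}
\fl 0\le f(t)-f_K(t)<f(t)-f_*(t)\le
\min\left\{\frac{\pi\lambda}{\sqrt{2\rme}}\,,\;\frac{1-\ln2}{\rme}\,,\;
\frac{2}{(\pi\rme\lambda)^2}\right\}\;.
\end{equation}
The three entries are approximately $1.35\,\lambda$, $0.113$ and
$0.0274/\lambda^2$. In terms of $\eps$, the first is $\sqrt{\eps/(8\rme)}$ and
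the last is $8/(\rme^2\eps)$.

Only the last inequality is left to prove. We write
$F-f_*=\int_X^{X_*}\rmd u\,\eps\,\rme^{-\eps u}$ and use
$(\eps u)^\gamma\rme^{-\eps u}\le(\gamma/\rme)^\gamma$ with $\gamma=1/2$, $1$
and $2$. This gives
\begin{equation}\label{eq:three}
\fl F-f_*\le\min\left\{\sqrt{\frac{2\eps}{\rme}}\,
\left(\sqrt{X_*}-\sqrt X\right),\;
\frac1\rme\ln\frac{X_*}{X}\,,\;
\frac{4}{\rme^2\eps}\left(\frac1X-\frac1{X_*}\right)\right\}\;.
\end{equation}
Each entry is a concave function of $1/X$. By Jensen's inequality
and~(\ref{eq:mom}), its average $\E_X$ is at most its value at $1/X=k/t^2$.

For the first entry we have $\sqrt{X_*}-t/\sqrt k\le\sqrt{t^2+t/2}-t\le1/4$.

For the second we need $X_*k/t^2\le\rme/2$. If $t\le1$, the left hand side is
$u(2-\ln u)/2$ with $u=1+2t$, which has its maximum $\rme/2$ at $u=\rme$. If
$t\ge1$, we put $u=1/(2t)$ and expand the logarithm in $k$. The left hand side
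is then at most $(1+u)(1-u^2/3-u^4/5)$. This polynomial grows on $[0,1/2]$ and
ends at $217/160<\rme/2$.

For the third we need $k/t^2-1/X_*\le2$. This is obvious for $t\ge1$. For
$t\le1$ the left hand side equals $4/(1+2t)-t^{-1}\ln(1+2t)\le2/(1+2t)$. This
completes the proof of~(\ref{eq:explicit}).

The first and the last constant cannot be improved. Jensen's inequality
and~(\ref{eq:mom}) yield
\begin{equation}\label{eq:lower}
f-f_*\ge f_*\,(\rme^{\eps B}-1)\ge\eps\,B\,f_*\;.
\end{equation}
From $\int_0^\infty\rmd u\,b_2(u)=1/2$ and $b_2(0)=1$ we have $B\sim t/2$ for
large and $B\sim t^2/2$ for small $t$. Choosing $t=(2\eps)^{-1/2}$ and
$t=4/\eps$, respectively, we find
\begin{equation}\label{eq:sharp}
\fl \sup_t\,(f-f_*)\sim\sqrt{\frac{\eps}{8\rme}}\quad(\eps\to0)\;,\qquad
\sup_t\,(f-f_*)\sim\frac{8}{\rme^2\eps}\quad(\eps\to\infty)\;.
\end{equation}
The middle constant is not far from optimal either. An elementary integration
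gives $B(1)=5/18$. At $t=1$ and $\eps=3/4$, i.\,e.\ $\lambda\approx0.14$,
equation~(\ref{eq:lower}) shows that
$f-f_*\ge\rme^{-11/12}-\rme^{-9/8}>0.075$.

\subsection{\label{sec:ant}Influence of the antennas}

We now return to $f_{ab}$ itself. The antenna factor $G$ is in general not
increasing, but we shall see that it is so up to a bounded factor. The symbol
$\lesssim$ denotes an inequality up to a numerical constant that is independent
of all parameters, and $\asymp$ means that it holds in both directions. Once
$G\asymp W$ is known for an increasing $W$, equation~(\ref{eq:FKG}) with $w=1$
gives
\begin{equation}\label{eq:dom}
\E_{GZ}[\Phi]\lesssim\E_{WZ}[\Phi]\le\E_1[\Phi]
\end{equation}
for all bounded decreasing $\Phi\ge0$. The right hand side no longer depends on
the channels.

To find $W$, we put $\yt=t(1-v)$ and note that
\begin{equation}\label{eq:range}
t\le x+\mu\le2t\;,\qquad 0\le\yt-y\le1\;.
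\end{equation}
Hence $1+Tx\asymp1+Tt$ and $1+Ty\asymp1+T\yt$ for $0\le T\le1$. The functions
$\phi$ and $\psi$ grow on $z\ge0$, and $\psi(-\mu)\le0$. With
$\theta=1-(1-T_a)(1-T_b)\in[0,1]$ it follows that
\begin{equation}
L[\psi]\asymp\psi(x)-\psi(-\mu)
=\frac{(x+\mu)\,[1-\mu+(1-\theta\mu)x]}{Q(x)\,Q(-\mu)}\;.
\end{equation}
For $a\ne b$ we thus have
$G\asymp t\,[1-\mu+(1-\theta\mu)x]\,Q(t)^{-3/2}\,Q(\yt)^{-1/2}$, which is
increasing.

For $a=b$ we write $T=T_a$ and $r=1-T$, so that $\psi=\phi+r\phi^2$. Expanding
the square in~(\ref{eq:G}) gives $G=P/\sqrt{(1+Tx)(1+Ty)}$, where
\begin{equation}\label{eq:P}
\fl P=(1-T\mu)\left\{2\psi(x)+2\psi(y)+r\,[\phi(x)+\phi(y)]^2\right\}
+4\mu\,[1+r\phi(x)+r\phi(y)]\;.
\end{equation}
Since $0\le\phi(y)\le\phi(x)$,
\begin{equation}
P\asymp[1+r\phi(x)]\,[(1-T\mu)\phi(x)+\mu]=\frac{(1+x)(x+\mu)}{(1+Tx)^2}\;.
\end{equation}
Therefore $G\asymp t(1+t)(1+Tt)^{-5/2}(1+T\yt)^{-1/2}$, which is increasing as
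well. This establishes~(\ref{eq:dom}).

We shall combine~(\ref{eq:dom}) with three estimates, in which ${\bf1}(\cdot)$
is an indicator function:
\begin{eqnarray}
\E_1[2\mu+y]\le1\;,\label{eq:E1}\\
\E_1[(2\mu+y)\,{\bf1}(\yt>Y)]\lesssim1/Y\qquad(t\ge2,\;Y\ge2)\;,\label{eq:E2}\\
\E_1[\rme^{-\eps X}]\lesssim(t_0\eps)^{-3}\qquad(t\ge t_0>0)\;.\label{eq:E3}
\end{eqnarray}
All three averaged functions are decreasing, because $2\mu+y=2t-x$.

For the first estimate, we rewrite~(\ref{eq:X}) as
$X_*-X=t\mu+(x+\mu)(y+\mu)/2$. By~(\ref{eq:range}),
\begin{equation}\label{eq:D}
\case12\,t\,(2\mu+y)\le X_*-X\le t\,(2\mu+y)\;.
\end{equation}
Now $\E_1[X]=t^2/k\ge t^2$, so that $\E_1[X_*-X]\le t/2$, and~(\ref{eq:E1})
follows.

For the second, we use $\mu$ and $y$ as variables. The density is proportional
to
\begin{equation}
\frac{\mu(1-\mu)}{\sqrt{y(1+y)}\,(y+\mu)^2}\;
\frac{t^2\,(x-y)}{\sqrt{x(1+x)}\,(x+\mu)^2}\;.
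\end{equation}
The second fraction is at most one. For $t\ge2$ and $y\le1/2$ we have
$x\ge3/2$, and it is at least $1/8$. The normalized density of $y$ is therefore
$\lesssim y^{-3}$. As $\yt>Y$ implies $y>Y-1$, we obtain~(\ref{eq:E2}).

For the third, we note that $X\ge t(1-\mu+s)/2$. If $X\le u$, both $s$ and
$1-\mu$ are thus at most $q=2u/t_0$. For $q\le1/4$ this is possible only if
$3/4\le t\le5/4$. In that case $\rho\lesssim q^2v/\sqrt{1-v^2}$ on the set in
question, while the total integral $k/(4t^2)$ is bounded below. Hence
$\E_1[{\bf1}(X\le u)]\lesssim q^3$, which is trivially true for $q>1/4$ as
well. Integration against $\eps\,\rme^{-\eps u}\rmd u$ gives~(\ref{eq:E3}).

\subsection{\label{sec:scaling}Scaling behaviour of the largest deviation}

We are now able to prove~(\ref{eq:main}). Since $f_{ab}>f_*$, the difference
$f-f_{ab}$ never exceeds $f-f_*$. By~(\ref{eq:fK}) and
section~\ref{sec:leaks} it comes arbitrarily close to this value. In view
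of~(\ref{eq:sharp}), it remains to show that the opposite difference $f_{ab}-f$
is asymptotically not larger. We use the decreasing function $\Phi=F-f_*\ge0$,
for which $\E_{GZ}[\Phi]=f_{ab}-f_*$ and $\E_X[\Phi]=f-f_*$.

We begin with large $\eps$, and put $t_0=\eps^{-1/2}$. For $t\le t_0$ all of
$x,y,\mu$ are at most $2t_0$. Then $G=2t(1+\delta_{ab})[1+O(t_0)]$ and
$X=(t/2)[1+O(t_0)]$, uniformly in the couplings. By~(\ref{eq:FKG}),
\begin{equation}
f_{ab}-f_*\le[1+O(t_0)]\,\E_{XZ}[\Phi]\le[1+O(t_0)]\,(f-f_*)\;,
\end{equation}
so that $f_{ab}-f\lesssim t_0/\eps$ by~(\ref{eq:explicit}). For $t\ge t_0$,
equations~(\ref{eq:dom}) and~(\ref{eq:E3}) give
$f_{ab}\lesssim(t_0\eps)^{-3}$. In both cases $f_{ab}-f\lesssim\eps^{-3/2}$,
which is negligible compared with $1/\eps$. This proves the second relation
in~(\ref{eq:main}).

For small $\eps$ the relevant times are large, and we need a finer description
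of $G$. Fix $Y\ge2$ and $\eta>0$. We claim that there is a time $t_1\ge2$,
independent of the couplings, such that for $t\ge t_1$
\begin{equation}\label{eq:two}
G=X\,W\,R\qquad\mbox{on the strip }\yt\le Y\;,
\end{equation}
with an increasing $W$ and $1\le R\le2+\eta$.

To show this, let $\simeq$ denote equality on the strip up to a factor
independent of $s$ and $v$, and up to a factor that tends to one for
$t\to\infty$, uniformly in $s,v,T_a,T_b$. On the strip $x=2t+O(1)$ and
$y=\yt+O(1/t)$. Therefore $X$, $1+Tx$, $\phi(x)$ and $\psi(x)$ are all
$\simeq1$.

For $a\ne b$ we put $\kappa=T_aT_b$ and $m=-\psi(-\mu)\ge0$. One has
$\kappa\le1/\psi(z)\le\kappa+1/z$ for $z>0$. Moreover, $m\le2(1+2\kappa m)$,
because $m\le2$ if one of $T_a,T_b$ is at most $1/2$, and $\kappa\ge1/4$
otherwise. As $\psi(y)\le Y(1+Y)$, it follows that
\begin{equation}
L[\psi]\simeq1+\frac{\psi(y)+2m}{\psi(x)}\simeq1+2\kappa m+\kappa\psi(y)\;.
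\end{equation}
Multiplying by $\chi_{T_a}\chi_{T_b}\simeq Q(-\mu)/\sqrt{Q(\yt)}$, we get
\begin{equation}
G\simeq\frac{1-(T_a+T_b-2\kappa)\mu-\kappa\mu^2}{\sqrt{Q(\yt)}}\;
\left[1+\frac{\kappa\psi(y)}{1+2\kappa m}\right]\;.
\end{equation}
The first factor is increasing, since $T_a+T_b\ge2\kappa$. The second lies
between $1$ and $2$.

For $a=b$, equation~(\ref{eq:P}) shows that $P/\phi(x)^2$ is a quadratic
polynomial in $1/\phi(x)=T+1/x$, with coefficients that are bounded on the
strip. Setting $\xi=T\phi(y)\in[0,1)$, we find
\begin{equation}
\fl \frac{P}{\phi(x)^2}=(1-T\mu)\,\alpha+T\mu\,\beta+O(1/t)\;,\qquad
\alpha=2+r+2\xi+3r\xi^2\;,\quad\beta=4+4r\xi\;.
\end{equation}
Both $\alpha$ and $\beta$ lie between $\gamma=(2+r)(1+\xi/2)$ and $2\gamma$.
Indeed, the differences
\begin{equation}
\begin{array}{ll}
\alpha-\gamma=(1-r/2)\xi+3r\xi^2\;,\qquad & 2\gamma-\alpha=2+r+r\xi-3r\xi^2\;,\\
\beta-\gamma=2-r-\xi+7r\xi/2\;, & 2\gamma-\beta=2r+2\xi-3r\xi
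\end{array}
\end{equation}
are non-negative for $0\le r,\xi\le1$. Since $1/(1+Ty)=1-\xi$, we conclude that
$G\simeq(1+\xi/2)\sqrt{1-\xi}$ times a factor between $1$ and $2$. The function
$(1+\xi/2)\sqrt{1-\xi}=(1-3\xi^2/4-\xi^3/4)^{1/2}$ falls with $y$. Replacing
$y$ by $\yt$ in it preserves the relation $\simeq$ and makes it increasing.
This proves~(\ref{eq:two}) in both cases.

The indicator $I={\bf1}(\yt\le Y)$ is increasing, and so is $WZI$.
Equations~(\ref{eq:two}) and~(\ref{eq:FKG}) therefore give
\begin{equation}
\fl \E_{GZ}[\Phi I]\le\E_{GZI}[\Phi]\le(2+\eta)\,\E_{XWZI}[\Phi]
\le(2+\eta)\,(f-f_*)\;.
\end{equation}
Outside the strip we use $\Phi\le\sqrt\eps\,(2\mu+y)$, which follows from the
first entry of~(\ref{eq:three}) and from~(\ref{eq:D}). Then~(\ref{eq:dom})
and~(\ref{eq:E2}) yield $\E_{GZ}[\Phi(1-I)]\lesssim\sqrt\eps/Y$. Adding the two
parts and subtracting $f-f_*$, we obtain for $t\ge t_1$
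\begin{equation}
f_{ab}-f\le(1+\eta)\sqrt{\frac{\eps}{8\rme}}+{\rm const}\,\frac{\sqrt\eps}{Y}\;.
\end{equation}
For $t\le t_1$ we simply have $f_{ab}-f\le1-f_*\le\eps\,(t_1^2+t_1/2)$. We
divide by $\sqrt\eps$ and let first $\eps\to0$, and then $\eta\to0$ and
$Y\to\infty$. This proves the first relation in~(\ref{eq:main}).

\section{\label{sec:local}Local and general perturbations}

A local perturbation, such as the shift of a small scatterer, has only a few
non-zero $\tau_j$ and leads to an algebraic decay~\cite{HKS,GLV}. Nevertheless,
for every set of $\tau_j$, all $t$ and all couplings,
\begin{equation}\label{eq:general}
|f_{ab}(t)-f(t)|\lesssim\min\{\sqrt\eps,\;1/\eps\}\;.
\end{equation}
We prove this by showing that both quantities lie within such a distance of
$F_*=\prod_j(1+2t\tau_j)^{-1/2}$, the value of $F$ at the corner $\mu=y=0$.
This product was obtained in~\cite{GLV} as the perturbative limit for a closed
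system. Since $X$ is increasing, the bound~(\ref{eq:dom}) holds for $\E_X$ as
well. It is therefore enough to bound $|F-F_*|$ by a decreasing function with a
small average $\E_1$.

From~(\ref{eq:tau}) we have $2\,{\rm Re}\,\tau_j=|\tau_j|^2\le4$, so that for
real $z$
\begin{equation}\label{eq:mod}
|1+\tau_jz|^2=1+|\tau_j|^2\,z(1+z)\;.
\end{equation}
We join the point $(\mu,y)$ to the corner by a straight line in these two
variables. Differentiating~(\ref{eq:chi}) along this line gives
\begin{equation}\label{eq:lip}
\fl |F-F_*|\le\frac{2\mu+y}{2}\;\sup\left\{|F|\,\max_{z=y,-\mu}\,\sum_j
\frac{|\tau_j|^2\,(x-z)}{|1+\tau_jz|\,|1+\tau_jx|}\right\}\;,
\end{equation}
where the supremum is taken over the rectangle.

Let $\eps\le1$. Then $|1+\tau_jz|^2\ge3/4$, and $x-z\le1+x$. With
$\Lambda=\sum_j\ln|1+\tau_jx|^2$, equation~(\ref{eq:mod}) gives
$|F|\le\rme^{-\Lambda/4}$. The Cauchy-Schwarz inequality, together with
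$(1+x)^2\le1+2x(1+x)$ and $u/(1+u)\le\ln(1+u)$, gives
\begin{equation}
(1+x)\sum_j\frac{|\tau_j|^2}{|1+\tau_jx|}\le\sqrt{\eps\,(\eps+2\Lambda)}\;.
\end{equation}
As $\rme^{-\Lambda/4}\sqrt{1+2\Lambda}$ is bounded, we get
$|F-F_*|\lesssim\sqrt\eps\,(2\mu+y)$. Equation~(\ref{eq:E1}) completes this
case.

Let $\eps\ge1$. From~(\ref{eq:mod}) and
$\ln(1+|\tau_j|^2u)\ge|\tau_j|^2\min(u,1)/5$ for $u\ge0$ we obtain
\begin{equation}
|F|\le\exp\left[-\frac{\eps}{20}\min(4X,1)\right]\;.
\end{equation}
For $t\ge1/4$, both $|F|$ and $|F_*|$ are at most
$\rme^{-\eps/20}+\rme^{-\eps X/5}$. By~(\ref{eq:E3}), the average of this
decreasing function is $\lesssim\eps^{-3}$. For $t\le1/4$ we have
$3t/8\le X\le1/4$ and $|1+\tau_jz|\ge1/2$, while $x-z$ and $2\mu+y$ are at most
$2t$. Then~(\ref{eq:lip}) gives
$|F-F_*|\le4\eps t^2\,\rme^{-3\eps t/40}\lesssim1/\eps$. This
proves~(\ref{eq:general}). Neither power of $\eps$ can be improved, as the
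global limit~(\ref{eq:main}) shows.

\section{\label{sec:concl}Conclusions}

For chaotic systems with time-reversal symmetry, the scattering fidelity
represents the fidelity amplitude both for small and for large perturbation
strength, however open the system is. This holds uniformly in time, in
transmission and in reflection, and for global as well as local perturbations.
For global ones, equation~(\ref{eq:main}) gives the exact leading term of the
largest possible error.

In the crossover, which lies inside the range $0.01\le\lambda\le0.5$ covered
in~\cite{SGSS}, leaks can lower the measured curve by more than $0.075$. Here
it is useful to convert the data to the reaction matrix~(\ref{eq:K}). The
ensemble-averaged result then satisfies $f_K\le f<f_K+0.113$, and the sharper
bounds~(\ref{eq:explicit}), without any knowledge of the leaks. By opening
further ports, an experiment could follow the monotonic passage from $f$ to
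$f_*$.

The ordering~(\ref{eq:order}) has been proved for $f_K$ only. For $f_{ab}$
itself, the explicit bound in~(\ref{eq:explicit}) applies to $f-f_{ab}$ at
every $\lambda$. For the opposite sign we have the asymptotic
result~(\ref{eq:main}) and the bound~(\ref{eq:general}), whose constant we have
not evaluated. All statements in the main text refer to the universal limit, in
which $N\to\infty$ is taken first.

\appendix

\section{Scattering fidelity for quantum maps of finite dimension}

For broken time-reversal symmetry, the analogue of~(\ref{eq:explicit}) can be
derived at every $N$ and for arbitrary losses, including a number of leaks of
order $N$.

Let $U$ be Haar distributed in ${\rm U}(N)$, and let a fixed contraction
$A\ne0$ describe the losses per period. The propagators over one period are
$UA$ and $\Omega UA$, where $\Omega$ is an independent Brownian motion on
${\rm U}(N)$. Its strength $\eps$ is defined by
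$\la\pi(\Omega)\ra=\exp[-\eps\,c/(2N^2)]$ for an irreducible representation
$\pi$ with quadratic Casimir eigenvalue $c$. We probe the $n$-th powers of the
propagators between two independent random unit vectors, which play the role of
weak antennas. As $\Omega U$ is Haar distributed, equation~(\ref{eq:def})
becomes
\begin{equation}
f_A(n)=\frac{\la\Tr\,[(UA)^n]^\dagger\,(\Omega UA)^n\ra}
{\la\Tr\,[(UA)^n]^\dagger\,(UA)^n\ra}\;.
\end{equation}
For $A=1$ this is the fidelity amplitude $f(n)$ of the closed map. We show that
for all $N$, $n\ge1$ and $A$
\begin{equation}\label{eq:map}
0\le f(n)-f_A(n)\le\min\left\{\sqrt{\frac{\eps}{4\rme}}\,,\;
\frac{\ln2}{\rme}\,,\;\frac{8}{\rme^2\eps}\right\}\;.
\end{equation}

As in the calculation of the form factor~\cite{DiaEva}, we start from
$\Tr g^n=\sum_j(-1)^j\Tr\pi_j(g)$, valid for any $N\times N$ matrix $g$. Here
$\pi_j$ is the representation with Young diagram $(n-j,1^j)$, and
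$0\le j<\min(n,N)$. Let $d_j$ be its dimension and $e_{lm}$ its generators.
They satisfy $\sum_{lm}e_{lm}e_{lm}^\dagger=c_j=n(N+n-1-2j)$. Differentiating
with respect to left multiplication of $g$ gives
\begin{equation}
n\,(g^n)_{ml}=\sum_j(-1)^j\,\Tr[e_{lm}\,\pi_j(g)]\;.
\end{equation}
We insert $g=UA$ and $g=\Omega UA$, average over $\Omega$, apply Schur's
orthogonality relations to $U$, and sum over $l$ and $m$. The result is
\begin{equation}
\fl f_A(n)=\frac{\sum_jX_j\,\omega_j\,\rme^{-\eps X_j}}{\sum_jX_j\,\omega_j}\;,
\qquad X_j=\frac{c_j}{2N^2}>0\;,\qquad
\omega_j=\frac{\Tr\pi_j(A^\dagger A)}{d_j}\;.
\end{equation}
The $\omega_j$ are Schur polynomials in the eigenvalues of $A^\dagger A$,
divided by their values at the identity. Sra~\cite{Sra} proved that, for
non-negative arguments, such a ratio does not decrease when the diagram is
raised in the dominance order. Hence $\omega_j$, like $X_j$, is non-increasing
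in $j$, and Chebyshev's inequality gives $\rme^{-\eps X_0}\le f_A\le f$.

With $t=n/N$ we have $X_0\le t(1+t)/2$ and $\sum_jX_j=Nt^2/2$. The mean of
$1/X_j$ with weights $X_j$ is thus $2\min(t,1)/t^2$. We
apply~(\ref{eq:three}) with $X_*=t(1+t)/2$, followed by Jensen's inequality. At
$1/X=2\min(t,1)/t^2$ one has $\sqrt{X_*}-\sqrt X\le1/\sqrt8$, $X_*/X\le2$ and
$1/X-1/X_*\le2$. This proves~(\ref{eq:map}).

\end{document}
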